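\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\def\rr{\mathbb{R}}
\def\rn{\rr^n}
\def\sph{\mathbb{S}}
\def\huno{H_0^1(\Omega)}
\def\eps{\epsilon}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}

\title[Positive solutions below the threshold]{The Hardy-Schr\"odinger operator with a repulsive interior singularity: Positive solutions below the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive Dirichlet solutions of $-\Delta u-\gamma|x|^{-2}u-\lambda u=|x|^{-s}u^{2^\star(s)-1}$ on a smooth bounded domain of $\rn$ containing $0$. When $s=0$ and $\gamma<0$, energy minimizers exist only for $\lambda$ above a threshold $\lambda^*>0$. We show that if $n\geq4$, the equation nevertheless has infinitely many positive solutions for every $\lambda\in(0,\lambda^*]$, on every domain. If $n=3$, it has a positive solution for all positive $\lambda$ below the first eigenvalue when $\gamma\leq-3/4$, and whenever the Hardy-singular mass is positive when $-3/4<\gamma<0$. It follows that for every $s\in[0,2)$ and every $\gamma\leq\frac{(n-2)^2}{4}-1$, the problem is solvable for all $\lambda$ between $0$ and the first eigenvalue.
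\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $\Omega\subset\rn$, $n\geq3$, is a smooth bounded domain containing the origin. We are interested in the problem
\begin{equation}\label{one}
\left\{\begin{array}{ll}
-\Delta u-\gamma\dfrac{u}{|x|^2}-\lambda u=\dfrac{u^{2^\star(s)-1}}{|x|^s}&\hbox{ in }\Omega,\\[2mm]
u>0&\hbox{ in }\Omega\setminus\{0\},\\
u\in\huno,
\end{array}\right.
\end{equation}
with $\gamma<\frac{(n-2)^2}{4}$, $0\leq s<2$ and $2^\star(s):=\frac{2(n-s)}{n-2}$. Let $\lambda_1$ be the first Dirichlet eigenvalue of $L_\gamma:=-\Delta-\gamma|x|^{-2}$. There is no solution if $\lambda\geq\lambda_1$. By the Pohozaev identity, there is none for $\lambda\leq0$ if $\Omega$ is star-shaped around $0$. The basic question, which goes back to Brezis-Nirenberg \cite{bn} for $\gamma=s=0$, is whether \eqref{one} can be solved for all $\lambda\in(0,\lambda_1)$. The dimensions in which this fails are called {\it critical}.

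The usual approach is to look for extremals of
$$\mu_{\gamma,s,\lambda}(\Omega):=\inf_{u\in\huno\setminus\{0\}}\frac{\int_\Omega\left(|\nabla u|^2-\gamma|x|^{-2}u^2-\lambda u^2\right)dx}{\left(\int_\Omega|x|^{-s}|u|^{2^\star(s)}dx\right)^{2/2^\star(s)}}.$$
They exist above a threshold $\lambda^*(\Omega)\in[0,\lambda_1)$ and not below it. Building on work of Jannelli \cite{jan}, Druet \cite{druet} and Ruiz-Willem \cite{rw}, Ghoussoub and Robert \cite{gr} found two regimes.
\begin{itemize}
\item In the {\it truly singular case}, where $s>0$ or $\gamma>0$, one has $\lambda^*(\Omega)=0$ exactly when $\gamma\leq\frac{(n-2)^2}{4}-1$.
\item In the {\it merely singular case}, where $s=0$ and $\gamma\leq0$, one has $\lambda^*(\Omega)>0$ in every dimension as soon as $\gamma<0$. For $n\geq4$,
\begin{equation}\label{thr}
\lambda^*(\Omega)=\inf_{x\in\Omega\setminus\{0\}}\frac{|\gamma|}{|x|^2},
\end{equation}
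and there is no extremal for $\lambda\leq\lambda^*(\Omega)$.
\end{itemize}
To treat the low dimensions of the first regime, they introduced a mass. Set
$$\nu:=\sqrt{\tfrac{(n-2)^2}{4}-\gamma}\quad\hbox{and}\quad\beta_\pm:=\tfrac{n-2}{2}\pm\nu,$$
so that $\gamma\leq\frac{(n-2)^2}{4}-1$ means $\nu\geq1$. If $\nu<1$ and $\lambda<\lambda_1$, then by \cite[Theorem 2]{gr} there is a unique $H>0$ such that $L_\gamma H=\lambda H$ in $\Omega\setminus\{0\}$, $H=0$ on $\partial\Omega$, and
\begin{equation}\label{mass}
H(x)=|x|^{-\beta_+}+m_{\gamma,\lambda}(\Omega)|x|^{-\beta_-}+o(|x|^{-\beta_-})\quad\hbox{as }x\to0.
\end{equation}
The number $m_{\gamma,\lambda}(\Omega)$ is the {\it Hardy-singular mass}. In the truly singular case, its positivity yields an extremal.

When $s=0$ and $\gamma<0$, minimization thus gives no solution for $0<\lambda\leq\lambda^*(\Omega)$. On a ball centered at $0$, one can minimize among radial functions instead (see Catrina-Lavine \cite{cl}). On a general domain, the closest result we know is due to Esposito-Ghoussoub-Pistoia-Vaira \cite{egpv}. They construct one positive solution when $\nu\geq1$, provided that $\lambda$ is small enough and that $\gamma$ avoids a sequence of exceptional values. The following three theorems remove both restrictions, and show that the Hardy-singular mass is also relevant in this case.

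\begin{theorem}\label{th:all} {\rm\bf (The non-critical dimensions)}
Let $0\leq s<2$ and $\gamma\leq\frac{(n-2)^2}{4}-1$. Then \eqref{one} has a solution for every $\lambda\in(0,\lambda_1)$. In particular, if $\Omega$ is star-shaped around $0$, then \eqref{one} is solvable if and only if $0<\lambda<\lambda_1$.
\end{theorem}

What is new in this statement is the case $s=0$, $\gamma<0$. For $n\geq4$ much more is true there, on the whole range of positive $\lambda$ where extremals do not exist. We write $S$ for the best Sobolev constant.

\begin{theorem}\label{th:high} {\rm\bf (The higher dimensional case)}
Let $n\geq4$, $s=0$, $\gamma<0$ and $0<\lambda\leq\lambda^*(\Omega)$. Then \eqref{one} has infinitely many solutions. More precisely, for every large integer $k$ which is a power of $2$, there is a solution $u_k$ such that the fractional part of
$$S^{-\frac n2}\int_\Omega u_k^{\frac{2n}{n-2}}\,dx$$
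belongs to $(0,Ck^{-1}\ln k]$, where $C$ does not depend on $k$.
\end{theorem}

\begin{theorem}\label{th:low} {\rm\bf (The three dimensional case)}
Let $n=3$, $s=0$, $\gamma<0$ and $0<\lambda<\lambda_1$.
\begin{enumerate}[i)]
\item If $\gamma\leq-\frac34$, then \eqref{one} has a solution.
\item If $-\frac34<\gamma<0$ and $m_{\gamma,\lambda}(\Omega)>0$, then \eqref{one} has a solution.
\item If $-\frac34<\gamma<0$ and $\Omega$ is strictly star-shaped around $0$, then \eqref{one} has no solution for $\lambda$ small enough.
\end{enumerate}
\end{theorem}

Hence in the merely singular case too, the critical dimensions for the equation are those where $\nu<1$, that is, where $|x|^{-\beta_+}$ is locally square integrable. This is what the principle of Jannelli \cite{jan} predicts. We do not know whether positivity of the mass is necessary in ii) on any natural class of domains.

The main obstacle in the proofs is that for $\gamma<0$, the positive solutions of $L_\gamma U=U^{\frac{n+2}{n-2}}$ on $\rn$ are not classified, and many of them are nonradial (see Musso-Wei \cite{mw}). Each of them produces a noncompact Palais-Smale sequence, so the bad energy levels are unknown. We therefore remove a small ball around $0$ and let it shrink. In Section \ref{sec:blowup} we show that exact solutions cannot develop such a profile if $\nu\geq1$ or if the mass is positive. The argument uses the sign of the Pohozaev invariant on a cylinder, as in the study of the Yamabe equation \cite{cgs}, and needs no information on the profile. Only integer multiples of the Sobolev energy can then be lost.

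In Section \ref{sec:high} we find min-max levels slightly above the energy of $k$ bubbles, by linking $k$ bubbles on a circle with $k$ bubbles on separate rays. Circles of bubbles in a repulsive potential appear, under symmetry assumptions, in \cite{mw} and in Chen-Wei-Yan \cite{cwy}. Linking by means of a center and a rate of concentration is an idea of Benci-Cerami \cite{bec}, who used it for one bubble. The intersection count comes from the binary tree construction behind the Borsuk-Ulam theorem of Gromov \cite{gromov} (see Memarian \cite{mem}). In Section \ref{sec:low} we treat $n=3$ by the topological induction of Bahri-Coron \cite{bc}, after a penalization which keeps the deformations away from the unknown profiles. An estimate on the Green function is proved in the appendix.

\section{Loss of compactness and test functions}\label{sec:prelim}

Until Section \ref{sec:end}, we assume that $s=0$, $\gamma<0$ and $0<\lambda<\lambda_1$. After a dilation, we may assume that $\overline{B_2(0)}\subset\Omega$. We write $\sph$ for the unit sphere, $\Omega_\delta:=\Omega\setminus\overline{B_\delta(0)}$ for $0<\delta<\frac12$, and
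$$q:=\frac{2n}{n-2},\qquad p:=q-1,\qquad V(x):=\frac{|\gamma|}{|x|^2}-\lambda.$$
Functions are extended by zero. We set
$$Q(u):=\int_\Omega(|\nabla u|^2+Vu^2)\,dx\quad\hbox{and}\quad\cH(u):=\int_\Omega\frac{u^2}{|x|^2}\,dx.$$
The form $Q$ is coercive on $\huno$. On the complete $C^2$ manifolds
$$\Sigma:=\{u\in\huno;\ \|u_+\|_q=1\}\quad\hbox{and}\quad\Sigma_\delta:=\Sigma\cap H^1_0(\Omega_\delta),$$
we consider the functional
$$N(u):=\left(Q(u)/S\right)^{n/2}.$$
If $\hat u:=Q(u)^{\frac{n-2}4}u$, then $N(u)=S^{-n/2}\int\hat u_+^q\,dx$. Moreover, $u$ is a critical point of $N$ on $\Sigma$ if and only if $\hat u$ solves \eqref{one}. The standard bubbles
$$U_{x,\mu}(y):=\left(\frac{\sqrt{n(n-2)}\,\mu}{\mu^2+|y-x|^2}\right)^{\frac{n-2}2}$$
satisfy $-\Delta U=U^p$ and $\int_{\rn}U^q\,dy=S^{n/2}$, so that $N$ counts bubbles.

\begin{lem}\label{lem:struwe}
Let $D$ be $\Omega$ or $\Omega_\delta$. Suppose that $\gamma_j\to\gamma'\leq\gamma$, that $u_j\rightharpoonup u_0$ in $H^1_0(D)$, and that
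\begin{equation}\label{ps}
L_{\gamma_j}u_j-\lambda u_j-(u_j)_+^p\to0\hbox{ in }H^{-1}(D)\quad\hbox{and}\quad\cH(u_j-u_0)\to0.
\end{equation}
Then $u_0\geq0$ and $L_{\gamma'}u_0-\lambda u_0=u_0^p$ in $D$. Along a subsequence, there is an integer $\ell\geq0$ such that
$$u_j=u_0+\sum_{i=1}^\ell U_{x_i,\mu_i}+o(1)\hbox{ in }D^{1,2}(\rn),\qquad\int(u_j)_+^q\,dx\to\int u_0^q\,dx+\ell S^{n/2}.$$
Here $x_i$ and $\mu_i$ depend on $j$, $\mu_i/|x_i|\to0$, and for $i\neq l$,
$$R_{il}:=\frac{\mu_i}{\mu_l}+\frac{\mu_l}{\mu_i}+\frac{|x_i-x_l|^2}{\mu_i\mu_l}\to+\infty.$$
\end{lem}

\noindent{\it Proof:} Testing with $(u_j)_-$ shows that $(u_j)_-\to0$ in $H^1_0(D)$. By \eqref{ps}, $u_j-u_0$ is then a Palais-Smale sequence for $-\Delta z=|z|^{q-2}z$ on $D$, and its negative part tends to $0$ in $L^q$. The decomposition is the global compactness theorem of Struwe \cite{struwe}. The profiles are nonnegative, so they are standard bubbles by \cite{cgs}. If $|x_i|/\mu_i$ stayed bounded, rescaling would contradict $\cH(u_j-u_0)\to0$.\qed

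\medskip
The second condition in \eqref{ps} is automatic when $D=\Omega_\delta$. We let $\cV(k,\eps)$ be the open set of those $u\in\Sigma$ for which there are parameters $(x_i,\mu_i)_{1\leq i\leq k}$ with
$$\Big\|\nabla\Big(\hat u-\sum_{i=1}^kU_{x_i,\mu_i}\Big)\Big\|_{L^2(\rn)}<\eps,\qquad\mu_i<\eps|x_i|,\qquad R_{il}>\eps^{-1}\hbox{ for }i\neq l.$$

We now define the test functions. Let $a:=4|\gamma|$, so that $V\leq a$ outside $B_{1/2}(0)$. For $0<\mu\leq\frac1{12}$, let $\varphi_\mu>0$ be the first Dirichlet eigenfunction of
$$(-\Delta+a)\varphi_\mu=\Lambda_\mu U_{0,\mu}^{q-2}\varphi_\mu\quad\hbox{in }B_{1/2}(0),\qquad\int U_{0,\mu}^{q-2}\varphi_\mu^2\,dx=S^{n/2}.$$
The Sobolev inequality gives $\Lambda_\mu\geq1$. For a cut-off function $\chi$ we have $\int|\nabla(\chi U)|^2=\int\chi^2U^q+\int U^2|\nabla\chi|^2$. Therefore $\Lambda_\mu\leq1+C\int_{B_{1/2}(0)}U_{0,\mu}^2$, and
\begin{equation}\label{Lambda}
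1\leq\Lambda_\mu^{n/2}\leq1+\left\{\begin{array}{ll}C\mu&\hbox{ if }n=3,\\C\mu^2\ln(1/\mu)&\hbox{ if }n\geq4.\end{array}\right.
\end{equation}
The eigenvalue problem with weight $U_{0,1}^{q-2}$ on $D^{1,2}(\rn)$ is compact, and its first eigenvalue $1$ is simple. It follows that $\varphi_\mu-U_{0,\mu}\to0$ in $D^{1,2}(\rn)$ as $\mu\to0$.

Let $\cB_k$ be the compact space of probability measures $\zeta=\sum_{i=1}^kt_i\delta_{x_i}$ on $\sph$ with at most $k$ atoms. We set $\cB_0:=\emptyset$ and $\cB_k^\circ:=\cB_k\setminus\cB_{k-1}$. Define
$$f_\mu(\zeta):=\frac{u}{\|u\|_q},\quad\hbox{where }u:=\sum_it_i\varphi_i\hbox{ and }\varphi_i:=\varphi_\mu(\cdot-x_i).$$
This function depends continuously on $(\zeta,\mu)$ and belongs to every $\Sigma_\delta$. The next estimates are variants of those in \cite{bc}.

\begin{proposition}\label{prop:test}
The following properties hold.
\begin{enumerate}[i)]
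\item $N\circ f_\mu\leq k\Lambda_\mu^{n/2}$ on $\cB_k$.
\item If two atoms of $\zeta\in\cB^\circ_k$ are at distance at most $R\mu$, then $N(f_\mu(\zeta))\leq(k-c_R)\Lambda_\mu^{n/2}$, where $c_R\in(0,1)$ depends only on $n$ and $R$.
\item Fix $k$ and $\eps$. If $\mu$ is small, $\zeta\in\cB_k$ and $N(f_\mu(\zeta))\geq k$, then $\zeta\in\cB_k^\circ$ and $f_\mu(\zeta)\in\cV(k,\eps)$, with parameters $(x_i,\mu)$.
\item If $n=3$, there is $k_0$ such that $N\circ f_\mu<k_0$ on $\cB_{k_0}$ for all small $\mu$.
\end{enumerate}
\end{proposition}

\noindent{\it Proof:} Put $U_i:=U_{x_i,\mu}$. Let $\theta_i:=t_i\varphi_i/u$ on $\{u>0\}$, and $\theta_i:=0$ elsewhere. Since the extension of $\varphi_i$ by zero is a subsolution,
$$Q(u)\leq\Lambda_\mu\int\Big(\sum_i\theta_iU_i^{q-2}\Big)u^2\,dx.$$
The inequalities of H\"older and Jensen then give
\begin{equation}\label{jensen}
N(f_\mu(\zeta))\leq\Lambda_\mu^{n/2}S^{-n/2}\sum_i\int\theta_iU_i^q\,dx.
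\end{equation}
This proves i). It also proves ii), because $\theta_iU_i^q+\theta_lU_l^q\leq U_i^q+U_l^q-\min\{U_i^q,U_l^q\}$.

For iii), let $\mu\to0$ with $N(f_\mu(\zeta))\geq k$. By i) and ii), $\zeta$ has $k$ atoms and $|x_i-x_l|/\mu\to\infty$ for $i\neq l$. Since $\varphi_i=U_i+o(1)$,
$$N(f_\mu(\zeta))=\Big(\sum t_i^2\Big)^{\frac n2}\Big(\sum t_i^q\Big)^{1-\frac n2}+o(1).$$
The equality case in H\"older's inequality forces $t_i\to1/k$, and iii) follows.

For iv), it suffices by i) to consider $\zeta\in\cB_k^\circ$. The Harnack inequality on $B_{2\mu}(0)$, and comparison with $|y|^{-1}\sinh(\sqrt a(\frac12-|y|))$ outside $B_\mu(0)$, yield
$$\inf_{B_{1/3}(0)}\varphi_\mu\geq c\mu\sup_{B_\mu(0)}\varphi_\mu.$$
Some subset of $\sph$ of diameter at most $\frac14$ contains at least $ck$ atoms. Take $k$ large and $\mu\leq1/k$. If $x_i$ belongs to the lighter half of these atoms, then $\sum_{l\neq i}t_l\varphi_l\geq ck\mu\,t_i\varphi_i$ on $B_\mu(x_i)$. Hence $1-\theta_i\geq ck\mu$ on this ball. By \eqref{Lambda} and \eqref{jensen},
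$$N(f_\mu(\zeta))\leq(1+C\mu)(k-ck^2\mu),$$
with $c,C>0$ independent of $k$ and $\mu$. This is less than $k$ once $ck>C$.\qed

\section{Blow-up analysis at the singularity}\label{sec:blowup}

In this section we assume that
\begin{equation}\label{hyp}
\hbox{either }\nu\geq1,\qquad\hbox{or }\nu<1\hbox{ and }m_{\gamma,\lambda}(\Omega)>0.
\end{equation}

\begin{proposition}\label{prop:hole}
Let $\delta_j\to0$ and $\gamma_j\to\gamma$. Let $u_j\in H^1_0(\Omega_{\delta_j})$ be nonnegative solutions of $L_{\gamma_j}u_j-\lambda u_j=u_j^p$ in $\Omega_{\delta_j}$, with $u_j\rightharpoonup u_0$ in $\huno$. Then \eqref{ps} holds with $D=\Omega$. In particular, $u_0$ is either zero or a solution of \eqref{one}, $\cH(u_j)\to\cH(u_0)$, and along a subsequence,
\begin{equation}\label{quant}
\int u_j^q\,dx\to\int u_0^q\,dx+\ell S^{n/2}\quad\hbox{for some integer }\ell\geq0.
\end{equation}
\end{proposition}

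\noindent{\it Proof:} We may assume that $u_j>0$ in $\Omega_{\delta_j}$. Set $d_j:=\ln\delta_j$, $\nu_j^2:=\frac{(n-2)^2}{4}-\gamma_j$ and
$$w_j(t,\theta):=e^{\frac{n-2}2t}u_j(e^t\theta).$$
The sequence $(w_j)$ is bounded in $H^1((-\infty,0)\times\sph)$, and
\begin{equation}\label{cyl}
-\partial_t^2w_j-\Delta_\theta w_j+\nu_j^2w_j=\lambda e^{2t}w_j+w_j^p\quad\hbox{for }d_j<t<\ln2.
\end{equation}
In this proof $\sph$ has total measure one, and $\bar w(t)$ is the mean of $w(t,\cdot)$. The Pohozaev invariant
$$P_j(t):=\int_\sph\left[\frac12\Big((\partial_tw_j)^2-|\nabla_\theta w_j|^2-(\nu_j^2-\lambda e^{2t})w_j^2\Big)+\frac{w_j^q}q\right]d\theta$$
satisfies $P_j'=\lambda e^{2t}\int_\sph w_j^2\,d\theta$. Since $w_j(d_j,\cdot)=0$, we have for $t>d_j$,
\begin{equation}\label{poho}
P_j(t)=\frac12\int_\sph(\partial_tw_j(d_j,\theta))^2\,d\theta+\lambda\int_{d_j}^te^{2\tau}\int_\sph w_j^2\,d\theta\,d\tau\geq0.
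\end{equation}

\medskip\noindent{\bf Step 1: The means vanish near the singularity.} We claim that
\begin{equation}\label{means}
\bar w_j(t_j)\to0\quad\hbox{whenever }t_j\to-\infty.
\end{equation}
By \eqref{cyl}, $\bar w_j''\leq\nu_j^2\bar w_j$. The quotient $y:=\bar w_j'/\bar w_j$ is finite on $(d_j,\ln2)$ and satisfies $y'\leq\nu_j^2-y^2$. Hence
\begin{equation}\label{riccati}
\bar w_j'\geq-C\bar w_j\hbox{ on }(d_j,0]\quad\hbox{and}\quad\bar w_j'\leq C\bar w_j\hbox{ on }[d_j+1,0].
\end{equation}
Suppose that $\bar w_j(t_j)\geq c>0$ along a subsequence. Let $a_j=\bar w_j(s_j)$ be the minimum of $\bar w_j$ on $[t_j,0]$. The $L^2$ bound gives $a_j^2\leq C/|t_j|\to0$, and then $s_j-t_j\to+\infty$ by \eqref{riccati}. Along a further subsequence, either $s_j\to-\infty$ or $(s_j)$ is bounded. We set $h_j:=a_j^{-1}w_j(s_j+\cdot,\cdot)$ in the first case, and $h_j:=a_j^{-1}w_j$ in the second.

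By \eqref{riccati}, the $h_j$ are nonnegative supersolutions bounded in $L^1_{loc}$. A subsequence therefore converges in $L^1_{loc}$ to some $h\geq0$. The means converge locally uniformly, and
$$\bar h\geq1,\qquad\bar h''\leq\nu^2\bar h.$$
Since $(w_j)$ is bounded in $L^q$, the $\eps$-regularity theorem shows that a subsequence of $a_jh_j$ is locally bounded outside a finite set. There $h_j$ solves a linear equation with locally bounded coefficients. So $h_j\to h$ in $C^1_{loc}$ outside this finite set, and in particular on $\{t<-L\}$ for some $L>0$.

\smallskip\noindent{\it Case 1: $s_j\to-\infty$.} Here $h$ is defined on $\rr\times\sph$, and $\partial_t^2h+\Delta_\theta h=\nu^2h$ for $t<-L$. On this range $\bar h=Ae^{-\nu t}+Be^{\nu t}$. The inequality $\bar h''\leq\nu^2\bar h$ gives
$$1\leq\bar h(t)\leq Ae^{-\nu t}+Be^{\nu t}\quad\hbox{for all }t\in\rr,$$
so that $A>0$ and $B>0$. Since $h\geq0$, each coefficient of $h$ in spherical harmonics is $O(\bar h)=O(e^{-\nu t})$ as $t\to-\infty$. A coefficient of degree $l\geq1$ is therefore a multiple of $e^{\kappa_lt}$, where $\kappa_l=\sqrt{\nu^2+l(l+n-2)}$. Such a mode contributes nothing to the Pohozaev invariant. Thus for $t<-L$,
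$$\lim_{j\to\infty}\frac{P_j(s_j+t)}{a_j^2}=\frac12\left(\bar h'(t)^2-\nu^2\bar h(t)^2\right)=-2\nu^2AB<0.$$
This contradicts \eqref{poho}.

\smallskip\noindent{\it Case 2: $(s_j)$ is bounded.} Here $\partial_t^2h+\Delta_\theta h=(\nu^2-\lambda e^{2t})h$ for $t<-L$. Dividing \eqref{poho} by $a_j^2$ and using Fatou's lemma, we get for $t<-L$,
\begin{equation}\label{poho:h}
\lambda\int_{-\infty}^te^{2\tau}\bar h^2\,d\tau\leq P(t):=\frac12\int_\sph\Big((\partial_th)^2-|\nabla_\theta h|^2-(\nu^2-\lambda e^{2t})h^2\Big)d\theta.
\end{equation}
Since $\bar h\geq1$ solves $\bar h''=(\nu^2-\lambda e^{2t})\bar h$, we have $\bar h\sim Ae^{-\nu t}$ at $-\infty$, with $A>0$. If $\nu\geq1$, the left-hand side of \eqref{poho:h} is infinite, which is absurd. So $\nu<1$, and for some $B\in\rr$,
\begin{equation}\label{exp:h}
\bar h(t)=Ae^{-\nu t}\big(1+O(e^{2t})\big)+Be^{\nu t}\big(1+O(e^{2t})\big).
\end{equation}
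This expansion can be differentiated. As in Case 1, the coefficients of degree $l\geq1$ decay at $-\infty$. Comparing them with $e^{\nu t}$ in the region where $\lambda e^{2t}\leq n-1$, we find that $h-\bar h=O(e^{\nu t})$ in $L^2(\sph)$. By elliptic estimates, the same bound holds in $C^1$. Therefore $P(t)\to-2\nu^2AB$ as $t\to-\infty$, and \eqref{poho:h} gives $B\leq0$.

Now fix $A'\in(0,A)$. If $\rho$ is small and $j$ is large, then $a_j^{-1}u_j\geq A'H$ on $\partial B_\rho(0)$. The comparison principle for the coercive operator $L_\gamma-\lambda$ is not directly applicable when $\gamma_j\neq\gamma$, so we let $H_j$ solve $L_{\gamma_j}H_j=\lambda H_j$ in $\Omega_\rho$, with $H_j=H$ on $\partial\Omega_\rho$. Then $a_j^{-1}u_j\geq A'H_j$ in $\Omega_\rho$, and $H_j\to H$ there. Letting $j\to\infty$, $\rho\to0$ and $A'\to A$, we get from \eqref{mass} that
$$\bar h(t)\geq Ae^{-\nu t}+A\,m_{\gamma,\lambda}(\Omega)e^{\nu t}+o(e^{\nu t}).$$
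Since $2-\nu>\nu$, comparison with \eqref{exp:h} gives $B\geq A\,m_{\gamma,\lambda}(\Omega)>0$. This is again a contradiction, and \eqref{means} is proved.

\medskip\noindent{\bf Step 2: Convergence of the Hardy term.} By Rellich's theorem, in order to get $\cH(u_j-u_0)\to0$ it suffices to show that $\int_{\{t\leq T_j\}}w_j^2\to0$ whenever $T_j\to-\infty$.

Fix $m$ with $\max\{2,p\}<m<q$, and cut $\{t\leq T_j/2\}$ into slabs $Z$ of length one. By \eqref{means} and interpolation between $L^1$ and $L^q$, we have $\sup_Z\|w_j\|_{L^m(Z)}\to0$. Hence
$$\int_{\{t\leq T_j/2\}}w_j^m\leq C\sup_Z\|w_j\|_{L^m(Z)}^{m-2}\sum_Z\|w_j\|_{H^1(Z)}^2\to0.$$
Define $b>0$ by $b^{p-1}=\nu^2/2$. The integrals of $w_j^2$ and $w_j^p$ over $\{w_j>b,\ t\leq T_j/2\}$ then tend to zero. Let $\chi_j(t)$ be a cut-off function equal to $1$ for $t\leq T_j$ and to $0$ for $t\geq T_j/2$, with $|\chi_j'|\leq C/|T_j|$. Testing \eqref{cyl} with $\chi_j\min\{w_j,b\}$ gives
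$$\nu_j^2\int_{\{w_j\leq b\}}\chi_jw_j^2\leq\frac{\nu^2}2\int_{\{w_j\leq b\}}\chi_jw_j^2+o(1),$$
and the claim follows.

\medskip\noindent{\bf Step 3: The flux through the hole.} We have $\int_{d_j}^0|P_j|\,dt\leq C$. By \eqref{poho},
$$\int_\sph(\partial_tw_j(d_j,\theta))^2\,d\theta\leq\frac{C}{|d_j|}\to0.$$
When $L_{\gamma_j}u_j-\lambda u_j-u_j^p$ is tested against $\phi\in\huno$, only the boundary term on $\partial B_{\delta_j}(0)$ remains. By the trace inequality on the cylinder and Hardy's inequality, this term is at most $C\|\partial_tw_j(d_j,\cdot)\|_{L^2(\sph)}\|\nabla\phi\|_2$ in absolute value. This completes the proof of \eqref{ps}. The other assertions follow from Lemma \ref{lem:struwe} and the strong maximum principle.\qed

\section{The higher dimensional case}\label{sec:high}

This section contains the proof of Theorem \ref{th:high}. We assume that $n\geq4$ and $\lambda\leq\lambda^*(\Omega)$. By \eqref{thr}, this means that $V\geq0$ in $\Omega$. Since $\nu>1$, condition \eqref{hyp} holds.

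\medskip\noindent{\bf Subsection 4.1: A lower bound for bubbles on separate rays}

\medskip
Let $k=2^m$, $m\geq1$. Attach a unit vector $e_v\in\rr^{n-1}$ to each of the $k-1$ words $v$ of length less than $m$ in the letters $\pm1$. For $\iota\in\{\pm1\}^m$, set
\begin{equation}\label{tree}
z_\iota:=\sum_{l=1}^m4^{-l}\iota_l\,e_{\iota_1\cdots\iota_{l-1}}\in\rr^{n-1}.
\end{equation}
These $k$ points are distinct. The automorphism group of the binary tree, which has order $2^{k-1}$, acts on the families $(e_v)$: exchanging the two branches at a node $v$ also reverses $e_v$. This action permutes the points $z_\iota$, so it is free. The quotient $\cX$ is a closed manifold of dimension $(k-1)(n-2)$. We identify $\rr^{n-1}\cup\{\infty\}$ with $\sph$ by stereographic projection. Each $\xi\in\cX$ then gives an unordered set of $k$ points $\xi_i\in\sph$.

Fix $\rho_0\in(0,\frac12)$ such that $|\xi_i-\xi_l|\geq7\rho_0$ for all $\xi\in\cX$ and $i\neq l$. Fix also a continuous function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\rho_0]$ and to $0$ on $[2\rho_0,\infty)$. For a probability measure $\varrho$ on $\sph$ and $\xi\in\cX$, define
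\begin{gather*}
M_i:=\int\chi(|y-\xi_i|)\,d\varrho(y),\qquad b_i:=\int\chi(|y-\xi_i|)\big(y-(y\cdot\xi_i)\xi_i\big)\,d\varrho(y),\\
\sigma:=\int\min_i|y-\xi_i|\,d\varrho(y).
\end{gather*}
We call $(\varrho,\xi)$ {\it balanced} if all the $M_i$ are equal and all the $b_i$ vanish. For $u\in\Sigma$, these definitions are applied to the image of $u_+^q\,dx$ under $x\mapsto x/|x|$. In that case $\sigma(u,\xi)>0$.

\begin{proposition}\label{prop:lower}
There are $\sigma_0\in(0,\rho_0/2]$ and $\eta>0$, depending on $k$, such that every balanced pair $(u,\xi)\in\Sigma\times\cX$ satisfies
$$N(u)>k\hbox{ if }\sigma(u,\xi)\leq\sigma_0,\qquad N(u)\geq k+2\eta\hbox{ if }\sigma(u,\xi)=\sigma_0.$$
\end{proposition}

\noindent{\it Proof:} Call a sequence of balanced pairs {\it low} if $\limsup N\leq k$ along it. It suffices to find $\sigma_0$ such that $\sigma\to0$ along every low sequence with $\sigma\leq\sigma_0$. Indeed, the first assertion then follows by considering constant sequences. We omit the index of such sequences.

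Let $G$ be the Green function of $-\Delta+V$ on $\Omega$, and let $G_0$ be that of $-\Delta$ on $\rn$. Since $V\geq0$, we have $0\leq G\leq G_0$. Put $r:=\frac{2n}{n+2}$ and $g:=u_+^p$, so that $g^r=u_+^q$. From $1=\int gu\leq Q(u)^{1/2}\langle g,Gg\rangle^{1/2}$, we see that
$$D:=S^{-1}k^{-2/n}-\langle g,Gg\rangle$$
satisfies $\limsup D\leq0$ along a low sequence.

We shall use the sharp Hardy-Littlewood-Sobolev inequality $\langle g,G_0g\rangle\leq S^{-1}\|g\|_r^2$. Its nonnegative optimizers are positive everywhere (Lieb \cite{lieb}). Its normalized optimizing sequences are precompact in $L^r$ up to translations and dilations (Lions \cite{lions}). Let $K_i$ be the cone of all $x\neq0$ with $|x/|x|-\xi_i|\leq\rho_0$.

\medskip\noindent{\bf Step 1: Concentration.} Consider a low sequence. Suppose that there are restrictions $g_i$ of $g$ to subsets of $K_i$ such that
\begin{equation}\label{split}
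\Big\|g-\sum_ig_i\Big\|_r\to0\quad\hbox{and}\quad\langle g_i,G_0g_l\rangle\to0\hbox{ for }i\neq l.
\end{equation}
We claim that $\sigma\to0$, and that there are points $x_i\neq0$ with
\begin{equation}\label{conc}
\frac{x_i}{|x_i|}-\xi_i\to0\quad\hbox{and}\quad\int_{|y-x_i|>\rho|x_i|}g_i^r\,dy\to0\hbox{ for all }\rho>0.
\end{equation}
Indeed, $\|g_i\|_r^r\leq M_i\leq1/k$, while $\sum_i\langle g_i,G_0g_i\rangle\geq S^{-1}k^{1-2/r}-o(1)$. So each $g_i$ is an optimizing sequence, with some center $x_i$ and some scale $\mu_i$. The limit profile is positive everywhere and $g_i$ vanishes outside $K_i$, which forces $\mu_i/|x_i|\to0$. This gives the second part of \eqref{conc}. The first part follows from $b_i=0$, and the two together give $\sigma\to0$.

Conversely, \eqref{split} holds along any low sequence with $\sigma\to0$. To see this, let $g_i$ be the restriction of $g$ to $\{|x/|x|-\xi_i|\leq\sqrt\sigma\}$. The first condition is Markov's inequality. For the second, set $\tilde g_i(t):=e^{\frac{n+2}2t}\int_\sph g_i(e^t\theta)\,d\theta$. By H\"older's inequality on the shrinking caps, $\tilde g_i\to0$ in $L^r(\rr)$. Since $|y-z|\geq c(|y|+|z|)$ on $K_i\times K_l$, Young's convolution inequality gives
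$$\langle g_i,G_0g_l\rangle\leq C\iint e^{-\frac{n-2}2|t-t'|}\tilde g_i(t)\tilde g_l(t')\,dt\,dt'\to0.$$

\medskip\noindent{\bf Step 2: A recursive inequality.} Let $(u,\xi)$ be balanced, and let $x_i\neq0$ be points with $|x_i/|x_i|-\xi_i|\leq\rho_0/2$. For $\rho\leq\rho_0/8$, the ball $B_i(\rho):=B_{\rho|x_i|}(x_i)$ lies in $K_i$. Let $g_i$ now be the restriction of $g$ to $B_i(\rho)$, and set
\begin{gather*}
g_0:=g-\sum_{i\geq1}g_i,\qquad e(\rho):=\|g_0\|_r,\qquad a_i(\rho):=|x_i|^{1-\frac n2}\int g_i\,dy,\\
\Psi(\rho):=e(\rho)^r+\sum_ia_i(\rho)^2.
\end{gather*}
For distinct $i,l\geq1$, we have $\langle g_i,G_0g_l\rangle\leq C_0a_ia_l$, with $C_0=C_0(n,\rho_0)$. We apply Lemma \ref{lem:green} of the appendix with $K=kC_0+1$. It gives $\vartheta\in(0,\rho_0/8]$ such that for $\rho\leq\vartheta$,
$$\langle g_i,Gg_i\rangle\leq S^{-1}\|g_i\|_r^2-(kC_0+1)a_i^2.$$
Since $\|g_i\|_r^r\leq1/k$, we also have $\sum_{i\geq1}\|g_i\|_r^2\leq k^{-2/n}(1-e(\rho)^r)$. Therefore
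\begin{equation}\label{cores}
\sum_{i,l\geq1}\langle g_i,Gg_l\rangle\leq S^{-1}k^{-2/n}-c\,\Psi(\rho).
\end{equation}
To estimate the terms involving $g_0$, let $0<\rho'<\rho$. The part of $g_i$ outside $B_i(\rho')$ has norm at most $e(\rho')$. If $y\in B_i(\rho')$, the $L^q$ norm of $G_0(y,\cdot)$ outside $B_i(\rho)$ is at most $C((\rho-\rho')|x_i|)^{1-n/2}$. Hence
$$\langle g_0,Gg_0\rangle+2\sum_{i\geq1}\langle g_i,Gg_0\rangle\leq Ce(\rho)\Big(e(\rho')+(\rho-\rho')^{1-\frac n2}\sum_ia_i(\rho')\Big).$$
We add this to \eqref{cores} and use Young's inequality with the exponents $r$ and $q$. Since $e\leq1$ and $r<2$, we obtain
\begin{equation}\label{recursion}
\Psi(\rho)\leq C_1D+C_1(\rho-\rho')^{-n}\Psi(\rho')^{q/2}\quad\hbox{for }0<\rho'<\rho\leq\vartheta,
\end{equation}
where $C_1$ is independent of $u$, $\xi$ and the points $x_i$. If $D<0$, it is replaced by $0$ here.

\medskip\noindent{\bf Step 3: Conclusion.} Put $\rho_l:=\vartheta(1-2^{-l})$ for $l\geq1$. Since $q/2>1$, De Giorgi's iteration lemma gives $\eps_0>0$ such that every nonnegative sequence $(y_l)$ with
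\begin{equation}\label{dg}
y_1\leq\eps_0\quad\hbox{and}\quad y_{l+1}\leq C_1(\rho_{l+1}-\rho_l)^{-n}y_l^{q/2}
\end{equation}
tends to zero.

By Step 1 and H\"older's inequality, along a low sequence with $\sigma\to0$ one can choose the points $x_i$ so that $\Psi(\rho_1)\to0$. Arguing by contradiction, we find $\sigma_0\in(0,\rho_0/2]$ with the following property: every balanced pair with $\sigma\leq\sigma_0$ and $N\leq k+\sigma_0$ admits points $x_i$ as in Step 2 with $\Psi(\rho_1)\leq\eps_0$.

Now take any low sequence with $\sigma\leq\sigma_0$, and choose such points. By \eqref{recursion}, the numbers $y_l:=\limsup\Psi(\rho_l)$ satisfy \eqref{dg}, so $y_l\to0$. Letting $l$ grow slowly along the sequence, we get $\Psi(\rho_l)\to0$. This implies \eqref{split}, and Step 1 gives $\sigma\to0$.\qed

\medskip\noindent{\bf Subsection 4.2: Linking with bubbles on a circle}

\medskip
For $\alpha\in\rr^{n-2}$, the vertical line $\{\alpha\}\times\rr\subset\rr^{n-1}$, together with $\infty$, is a circle $\Gamma_\alpha\subset\sph$. Let $\cM$ be the set of those $\zeta\in\cB_k^\circ$ which are supported on one of these circles. It is a manifold of dimension $(n-2)+(2k-1)$. The circles shrink to a point as $|\alpha|\to\infty$, so the closure $\overline\cM$ in $\cB_k$ satisfies $\overline\cM\setminus\cM\subset\cB_{k-1}$.

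Set $\mu_1:=2\pi/k$. By \eqref{Lambda},
$$\eps_k:=k\sup_{\mu\leq\mu_1}(\Lambda_\mu^{n/2}-1)\leq C\,\frac{\ln k}k.$$
We take $k$ so large that $\eps_k<c_1$, where $c_1<1$ is the constant of Proposition \ref{prop:test} ii) for $R=1$. Among $k$ points on a circle of $\sph$, two are at distance at most $\mu_1$. Proposition \ref{prop:test} therefore gives, for $\zeta\in\overline\cM$ and $\mu\leq\mu_1$,
\begin{equation}\label{upper}
N(f_\mu(\zeta))\leq k+\eps_k,\qquad\hbox{and}\quad N(f_\mu(\zeta))<k\hbox{ if }\zeta\notin\cM\hbox{ or }\mu=\mu_1.
\end{equation}
Let $\mu_0\in(0,\mu_1)$ be small. In particular, we require that $N\circ f_\mu\leq k+\eta$ on $\cB_k$ for $\mu\leq\mu_0$. We define the compact sets
$$T:=\overline\cM\times[\mu_0,\mu_1]\quad\hbox{and}\quad T_0:=T\setminus\big(\cM\times(\mu_0,\mu_1)\big).$$

\begin{proposition}\label{prop:link}
If $h:T\to\Sigma$ is continuous and $h(\zeta,\mu)=f_\mu(\zeta)$ on $T_0$, then $\max_TN\circ h\geq k+2\eta$.
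\end{proposition}

\noindent{\it Proof:} Suppose not, and extend $h$ by $f_\mu$ for $0<\mu<\mu_0$. Let $\varrho_\mu(\zeta)$ be the measure on $\sph$ associated with $h(\zeta,\mu)$. It extends continuously to $\cM\times[0,\mu_1]$ by setting
$$\varrho_0(\zeta):=\Big(\sum_it_i^q\Big)^{-1}\sum_it_i^q\delta_{x_i}.$$
Consider the vector bundle over $\cM\times\cX$ whose fiber at $(\zeta,\xi)$ is
$$\Big\{c\in\rr^k;\ \sum_ic_i=0\Big\}\oplus\bigoplus_iT_{\xi_i}\sph,$$
where the coordinates are indexed by the points $\xi_i$. Its rank $k-1+k(n-1)$ equals the dimension of $\cM\times\cX$. The pair $(\varrho_\mu(\zeta),\xi)$ is balanced exactly at the zeros of the section
$$\Phi_\mu(\zeta,\xi):=\Big(\big(M_i-\tfrac1k\textstyle\sum_lM_l\big)_i,\ (b_i)_i\Big).$$
Let $Z\subset\cM\times\cX\times[0,\mu_1]$ be the set of zeros at which $\sigma\leq\sigma_0$. Since $\sigma_0\leq\rho_0/2$, we have $M_i\geq\frac1{2k}$ on $Z$.

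We first describe $Z$ at $\mu=0$. Each $\xi_i$ has an atom of $\zeta$ within distance $2\rho_0$, hence exactly one, say $x_i$. The equation $\Phi_0=0$ then reads $t_i=1/k$ and $x_i=\xi_i$. The vertical components of the equations $x_i=\xi_i$ determine the heights of the atoms on their line. If a prime denotes the horizontal component, the remaining equations are, by \eqref{tree},
$$\alpha=\sum_{l=1}^m4^{-l}\iota_l\,e'_{\iota_1\cdots\iota_{l-1}}\quad\hbox{for all }\iota\in\{\pm1\}^m.$$
This is an invertible linear system in $(\alpha,(e_v'))$, because the Haar functions form a basis. So $\alpha=0$ and every $e_v$ is vertical. The $2^{k-1}$ choices of signs form a single point of $\cX$, near which the $e'_v$ are local coordinates. Thus $Z$ has exactly one point with $\mu=0$. It is a nondegenerate zero of $\Phi_0$, and $\sigma=0$ there.

Next, $Z$ is compact. If $\mu\leq\mu_0$ and $\mu_0$ is small enough, the bound $M_i\geq\frac1{2k}$ forces each $\xi_i$ to have an atom of $\zeta$ within distance $3\rho_0$, with weight bounded from below. So $\zeta$ stays in a compact subset of $\cM$. If $\mu\geq\mu_0$, then $N\circ h>k$ on $Z$ by Proposition \ref{prop:lower}, and \eqref{upper} keeps $\zeta$ away from $\overline\cM\setminus\cM$. For the same reason, $Z$ has no point with $\mu=\mu_1$.

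Finally, $\sigma<\sigma_0$ on $Z$, by Proposition \ref{prop:lower} and the assumption $N\circ h<k+2\eta$. The number modulo $2$ of zeros of $\Phi_\mu$ in the open set $\{\sigma<\sigma_0\}$, counted after a generic perturbation, is therefore independent of $\mu$. It equals $1$ for $\mu=0$ and $0$ for $\mu=\mu_1$. This is a contradiction.\qed

\medskip\noindent{\it Proof of Theorem \ref{th:high}:} Let $c_k(\delta)$ be the infimum of $\max_TN\circ h$ over all continuous maps $h:T\to\Sigma_\delta$ which coincide with $f_\mu(\zeta)$ on $T_0$. By Proposition \ref{prop:link} and \eqref{upper},
$$\max_{T_0}N(f_\mu(\zeta))\leq k+\eta<k+2\eta\leq c_k(\delta)\leq k+\eps_k,$$
and $\eta$ does not depend on $\delta$. The min-max principle (see \cite[Chapter 3]{gh}) gives a Palais-Smale sequence for $N$ on $\Sigma_\delta$ at the level $c_k(\delta)$. By Lemma \ref{lem:struwe}, there is a nonnegative solution $u_\delta$ on $\Omega_\delta$ such that $c_k(\delta)-S^{-n/2}\int u_\delta^q$ is a nonnegative integer.

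The family $(u_\delta)$ is bounded in $\huno$. We let $\delta\to0$ and apply Proposition \ref{prop:hole}. For the weak limit $u_k$, the fractional part of $S^{-n/2}\int u_k^q$ lies in $[2\eta,\eps_k]\subset(0,1)$. In particular $u_k\neq0$, so $u_k$ solves \eqref{one}. These fractional parts are positive and tend to zero as $k\to\infty$. They therefore take infinitely many values.\qed

\section{Positive mass and the existence of solutions in dimension three}\label{sec:low}

In this section $n=3$. To prove parts i) and ii) of Theorem \ref{th:low}, we assume in Subsections 5.1 and 5.2 that \eqref{hyp} holds and that \eqref{one} has no solution. Set
$$W_k:=\{u\in\Sigma;\ N(u)<k+1\}.$$
Then $W_0=\emptyset$, since $\mu_{\gamma,0,\lambda}(\Omega)$ is attained whenever it is less than $S$ (see \cite[Section 2]{gr}).

\medskip\noindent{\bf Subsection 5.1: A penalized deformation}

\medskip
Given $\eps_1>0$, let $\psi:\rr\to[0,1]$ be smooth and nondecreasing, with $\psi=0$ on $(-\infty,\eps_1]$ and $\psi=1$ on $[2\eps_1,\infty)$. For $\tau>0$, we set
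$$F(u):=N(u)+\tau\psi(\cH(u)).$$
The point of this penalization is that it only changes the coefficient $\gamma$ in the Euler-Lagrange equation.

\begin{lem}\label{lem:pen}
Let $k\geq1$ and $\kappa,\eps_1\in(0,1)$. There is $\tau\in(0,\kappa)$ such that for every $\eta>0$ and all small enough $\delta$, the functional $F$ has no Palais-Smale sequence on $\Sigma_\delta$ at any level in $[k+\eta,k+1-\kappa]$.
\end{lem}

\noindent{\it Proof:} Let $(v_j)$ be a Palais-Smale sequence for $F$ on $\Sigma_\delta$, at a level at most $k+1$. Set
$$\gamma_j:=\gamma-\frac{2Q(v_j)}{3N(v_j)}\,\tau\psi'(\cH(v_j))\in[\gamma-C\tau,\gamma],$$
where $C$ is independent of $\tau$ and $\delta$. After multiplication by constants bounded from above and from below, a subsequence of $(v_j)$ satisfies \eqref{ps} with $D=\Omega_\delta$. Its weak limit $u$ is a nonnegative solution on $\Omega_\delta$, with a coefficient $\gamma'\in[\gamma-C\tau,\gamma]$. Moreover, $u$ is bounded in $\huno$ independently of $\tau$ and $\delta$, and $\cH(u)\geq c\lim\cH(v_j)$.

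Since \eqref{one} has no solution, Proposition \ref{prop:hole} shows that $\cH(u)\to0$ as $(\tau,\delta)\to(0,0)$, uniformly over all such $u$. We can therefore fix $\tau$ so that $\limsup\cH(v_j)<\eps_1$ whenever $\delta$ is small. Then $(v_j)$ is a Palais-Smale sequence for $N$ at the same level, and $\gamma'=\gamma$. By Lemma \ref{lem:struwe}, this level differs from $S^{-3/2}\int u^6$ by an integer. By \eqref{quant} with $u_0=0$, its distance to the integers tends to zero with $\delta$, uniformly.\qed

\medskip
We use homology with coefficients in $\mathbb{Z}_2$. The group $H_*(\cB_k,\cB_{k-1})$ is the locally finite homology of the manifold $\cB_k^\circ$, and we let $\omega_k$ be its fundamental class. Let $k_0$ be given by Proposition \ref{prop:test} iv). Fix $\bar\mu$ such that $N\circ f_\mu\leq k+\frac12$ on $\cB_k$ for all $k\leq k_0$ and $\mu\leq\bar\mu$. The class
$$z_k:=(f_\mu)_*\omega_k\in H_*(W_k,W_{k-1})$$
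does not depend on $\mu\leq\bar\mu$. By Proposition \ref{prop:test} iv), $z_{k_0}=0$.

\begin{lem}\label{lem:def}
Let $1\leq k\leq k_0$, and let $\eps>0$ be small. If $z_k=0$, then for all small $\mu$,
$$(f_\mu)_*\omega_k=0\quad\hbox{in }H_*(W_{k-1}\cup\cV(k,\eps),W_{k-1}).$$
\end{lem}

\noindent{\it Proof:} For $\eps_1,\eta_0>0$, set
$$Y:=W_{k-1}\cup\{u\in\Sigma;\ N(u)\leq k+\eta_0,\ \cH(u)\leq2\eps_1\}.$$
Let $\Theta_t$ be the negative gradient flow of $N$ on $\Sigma$. If $u\in Y$, $t\leq1$ and $N(\Theta_tu)\geq k$, then $\int_0^t\|\nabla N(\Theta_{t'}u)\|^2dt'\leq\eta_0$. The trajectory up to time $t$ thus has length at most $\sqrt{\eta_0}$. If $t=1$, it also contains a point where $\|\nabla N\|\leq\sqrt{\eta_0}$. By Lemma \ref{lem:struwe} with $D=\Omega$ and $u_0=0$, we can fix $\eps_1$ and $\eta_0$ so small that
$$\Theta_1(Y)\subset W_{k-1}\cup\cV(k,\eps).$$
For $\eta_0$ and $\mu$ small, Proposition \ref{prop:test} iii), applied with $\eps/2$, shows that $(\Theta_t\circ f_\mu)_{0\leq t\leq1}$ is a homotopy of maps from $(\cB_k,\cB_{k-1})$ to $(W_{k-1}\cup\cV(k,\eps),W_{k-1})$. It is therefore enough to show that $(f_\mu)_*\omega_k$ vanishes in $H_*(Y,W_{k-1})$.

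Since $z_k=0$, the class $(f_{\bar\mu})_*\omega_k$ vanishes in a compact pair contained in $(W_k,W_{k-1})$. Cutting off near $0$ and normalizing defines maps which fix the test functions and converge to the identity uniformly on compact sets. So we may assume that this pair lies in $\Sigma_\delta$ for all small $\delta$. We add to it the images of $(\cB_k,\cB_{k-1})$ under $f_{\mu'}$ for $\mu\leq\mu'\leq\bar\mu$. This gives a pair $(E_\mu,E'_\mu)$ in which $(f_\mu)_*\omega_k=0$. For some $\kappa>0$ independent of $\mu$,
$$N\leq k+1-2\kappa\hbox{ on }E_\mu\quad\hbox{and}\quad N\leq k-2\kappa\hbox{ on }E'_\mu.$$

We take $\tau$ from Lemma \ref{lem:pen}, then $\eta<\min\{\tau,\eta_0\}$, and then $\delta$ small. By that lemma, the gradient flow of $F$ on $\Sigma_\delta$ retracts $\{F\leq k+1-\kappa\}$, which contains $E_\mu$, onto $\{F\leq k+\eta\}$. The retraction fixes $E'_\mu$. For $\mu$ small it also fixes $f_\mu(\cB_k)$, because $\cH\circ f_\mu\to0$ uniformly. Finally, if $F(u)\leq k+\eta$ and $N(u)\geq k$, then $\psi(\cH(u))<1$. Hence $\{F\leq k+\eta\}\subset Y$, and the lemma follows.\qed

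\medskip\noindent{\bf Subsection 5.2: The topological induction}

\medskip
We now follow Bahri-Coron \cite{bc}. The $k$-th symmetric product of $\sph=\mathbb{CP}^1$ is $\mathbb{CP}^k$. Fix $x_0\in\sph$. The configurations containing $x_0$ form a hyperplane, and we let $o\in H^2(\mathbb{CP}^k)$ be its dual class. Let $o_k\in H^2(\cB_k^\circ)$ be the pull-back of $o$ by the map sending $\zeta$ to its support.

The cap product $o_k\cap\omega_k\in H_*(\cB_k,\cB_{k-1})$ is the class of the submanifold of those $\zeta$ which have an atom at $x_0$. The closure of this submanifold is $\{t\delta_{x_0}+(1-t)\zeta';\ 0\leq t\leq1,\ \zeta'\in\cB_{k-1}\}$. Taking its boundary gives the identity of \cite{bc},
\begin{equation}\label{cap}
\partial(o_k\cap\omega_k)=\omega_{k-1}\quad\hbox{in }H_*(\cB_{k-1},\cB_{k-2}),\qquad k\geq2.
\end{equation}
For $k=1$, $o_1\cap\omega_1$ is the class of a point.

Let $u\in\cV(k,\eps)$. Each admissible choice of parameters gives a point $\{x_i/|x_i|\}_i\in\mathbb{CP}^k$. As $\eps\to0$, the distance between the points given by two choices tends to zero, uniformly in $u$. Indeed, if two sums of $k$ bubbles with $R_{il}\to\infty$ differ by $o(1)$, then after a permutation their centers differ by $o(\mu_i)$. Each choice of parameters remains admissible on an open set. We embed $\mathbb{CP}^k$ in a Euclidean space, average by a partition of unity, and project back. For $\eps$ small, this yields a continuous map
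$$\pi:\cV(k,\eps)\to\mathbb{CP}^k$$
such that $\pi(u)$ is close to every point associated with $u$.

Assume that $z_k=0$, and take $\mu$ small. Let $O\subset\cB_k^\circ$ be the open set of those $\zeta$ for which $f_\mu(\zeta)\in\cV(k,\eps)$ with parameters $(x_i,\mu)$. By Proposition \ref{prop:test} iii), the open sets $O$ and $f_\mu^{-1}(W_{k-1})$ cover $\cB_k$. On $O$, the map $\pi\circ f_\mu$ is close to the support map, hence homotopic to it. So $f_\mu^*\pi^*o=o_k$ on $O$. By excision, $H_*(W_{k-1}\cup\cV(k,\eps),W_{k-1})$ is a module over $H^*(\cV(k,\eps))$. The naturality of the cap product and Lemma \ref{lem:def} give
$$(f_\mu)_*(o_k\cap\omega_k)=\pi^*o\cap(f_\mu)_*\omega_k=0.$$
The left-hand side then also vanishes in $H_*(W_k,W_{k-1})$.

If $k\geq2$, we apply $\partial$ and \eqref{cap} to get $z_{k-1}=0$. Starting from $z_{k_0}=0$, we arrive at $z_1=0$. For $k=1$, the last display says that the class of a point vanishes in $H_0(W_1,\emptyset)$. This is absurd, and parts i) and ii) of Theorem \ref{th:low} are proved.\qed

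\medskip\noindent{\bf Subsection 5.3: Nonexistence for small $\lambda$}

\medskip
We prove part iii) by adapting an argument of \cite{bn}. Here $-\frac12<\beta_-<0$. Let $u$ solve \eqref{one}, and put $g:=u^5+\lambda u$. By \cite[Theorem 8]{gr} and elliptic estimates, $u+|x||\nabla u|=O(|x|^{-\beta_-})$, so the integrations by parts below produce no term at the origin. With $\mathbf n$ the outer normal, the Pohozaev identity gives
$$\lambda\int_\Omega u^2\,dx=\frac12\int_{\partial\Omega}(x\cdot\mathbf n)|\nabla u|^2\geq c\Big(\int_{\partial\Omega}|x|^{-\beta_-}|\nabla u|\Big)^2=c\Big(\int_\Omega|x|^{-\beta_-}g\,dx\Big)^2.$$
The last equality holds because $L_\gamma|x|^{-\beta_-}=0$.

By \cite[Theorem 6]{gr}, the Green function $G_\gamma$ of $L_\gamma$ satisfies
$$G_\gamma(x,y)\leq C\left(\frac{\max\{|x|,|y|\}}{\min\{|x|,|y|\}}\right)^{\beta_-}|x-y|^{-1}.$$
Since $2\beta_->-1$, this gives $\|G_\gamma(\cdot,y)\|_2\leq C|y|^{-\beta_-}$. By Minkowski's inequality, $\|u\|_2\leq C\int_\Omega|y|^{-\beta_-}g\,dy$. Hence $\lambda\geq c/C^2$, and these constants do not depend on $\lambda$.\qed

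\section{Proof of Theorem \ref{th:all}}\label{sec:end}

Let $\gamma\leq\frac{(n-2)^2}4-1$ and $0<\lambda<\lambda_1$. If $s>0$ or $\gamma\geq0$, then $\mu_{\gamma,s,\lambda}(\Omega)$ is attained, by \cite{bn} and \cite[Theorem 1]{gr}. Suppose that $s=0$ and $\gamma<0$. If $n\geq4$, the infimum is attained for $\lambda>\lambda^*(\Omega)$, and Theorem \ref{th:high} covers $\lambda\leq\lambda^*(\Omega)$. If $n=3$, then $\gamma\leq-\frac34$ and Theorem \ref{th:low} i) applies.\qed

\section*{Appendix A: Green's function for $-\Delta+V$ near the diagonal}

We keep the assumptions and notation of Section \ref{sec:high}. The Green function $G$ is constructed in \cite[Theorem 6]{gr}.

\begin{lem}\label{lem:green}
Let $n\geq4$ and $\lambda\leq\lambda^*(\Omega)$. For every $K>0$ there is $\vartheta>0$ such that
$$G(y,z)\leq G_0(y,z)-K|x|^{2-n}$$
for all $x\neq0$ and all distinct $y,z\in\Omega\cap B_{\vartheta|x|}(x)$.
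\end{lem}

\noindent{\it Proof:} Let $R:=\max_{\overline\Omega}|x|$, so that $\lambda\leq|\gamma|R^{-2}$. By the comparison principle, $G$ is at most the Green function of $-\Delta$ on $B_R(0)$. Hence
$$G_0(y,z)-G(y,z)\geq c_n\left(|y-z|^2+\frac{(R^2-|y|^2)(R^2-|z|^2)}{R^2}\right)^{\frac{2-n}2}.$$
This gives the result for $|x|\geq R'$, if $R'<R$ is close to $R$ and $\vartheta$ is small.

There is $c>0$ such that $V\geq c|x|^{-2}$ on $B:=B_{c|x|}(x)$ whenever $0<|x|\leq R'$. Then $G\leq\tilde G$, where $\tilde G$ is the Green function of $-\Delta+c|x|^{-2}\mathbf 1_B$ on $\rn$. By dilation and rotation, it suffices to estimate $G_0-\tilde G$ for one fixed unit vector $x$. The potential is bounded, so $\tilde G\geq c'G_0$ on $B\times B$. Therefore
$$G_0(y,z)-\tilde G(y,z)=c\int_BG_0(y,w)\tilde G(w,z)\,dw\geq c''\int_B\frac{dw}{|y-w|^{n-2}|z-w|^{n-2}}.$$
Since $n\geq4$, the function $|x-w|^{4-2n}$ is not integrable on $B$. By Fatou's lemma, the right-hand side tends to $+\infty$ as $y,z\to x$.\qed

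\begin{thebibliography}{99}

\bibitem{bc} A. Bahri and J.-M. Coron, {\it On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. {\bf 41} (1988), 253--294.

\bibitem{bec} V. Benci and G. Cerami, {\it Existence of positive solutions of the equation $-\Delta u+a(x)u=u^{(N+2)/(N-2)}$ in $\rr^N$}, J. Funct. Anal. {\bf 88} (1990), 90--117.

\bibitem{bn} H. Brezis and L. Nirenberg, {\it Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. {\bf 36} (1983), 437--477.

\bibitem{cgs} L. Caffarelli, B. Gidas and J. Spruck, {\it Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. {\bf 42} (1989), 271--297.

\bibitem{cl} F. Catrina and R. Lavine, {\it Radial solutions for weighted semilinear equations}, Commun. Contemp. Math. {\bf 4} (2002), 529--545.

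\bibitem{cwy} W. Chen, J. Wei and S. Yan, {\it Infinitely many solutions for the Schr\"odinger equations in $\rr^N$ with critical growth}, J. Differential Equations {\bf 252} (2012), 2425--2447.

\bibitem{druet} O. Druet, {\it Elliptic equations with critical Sobolev exponents in dimension 3}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 19} (2002), 125--142.

\bibitem{egpv} P. Esposito, N. Ghoussoub, A. Pistoia and G. Vaira, {\it Sign-changing solutions for critical equations with Hardy potential}, Anal. PDE {\bf 14} (2021), 533--566.

\bibitem{gh} N. Ghoussoub, {\it Duality and perturbation methods in critical point theory}, Cambridge University Press, 1993.

\bibitem{gr} N. Ghoussoub and F. Robert, {\it The Hardy-Schr\"odinger operator with interior singularity: the remaining cases}, Calc. Var. Partial Differential Equations {\bf 56} (2017), Paper No. 149.

\bibitem{gromov} M. Gromov, {\it Isoperimetry of waists and concentration of maps}, Geom. Funct. Anal. {\bf 13} (2003), 178--215.

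\bibitem{jan} E. Jannelli, {\it The role played by space dimension in elliptic critical problems}, J. Differential Equations {\bf 156} (1999), 407--426.

\bibitem{lieb} E. H. Lieb, {\it Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. {\bf 118} (1983), 349--374.

\bibitem{lions} P.-L. Lions, {\it The concentration-compactness principle in the calculus of variations. The limit case, II}, Rev. Mat. Iberoamericana {\bf 1} (1985), no. 2, 45--121.

\bibitem{mem} Y. Memarian, {\it On Gromov's waist of the sphere theorem}, J. Topol. Anal. {\bf 3} (2011), 7--36.

\bibitem{mw} M. Musso and J. Wei, {\it Nonradial solutions to critical elliptic equations of Caffarelli-Kohn-Nirenberg type}, Int. Math. Res. Not. (2012), 4120--4162.

\bibitem{rw} D. Ruiz and M. Willem, {\it Elliptic problems with critical exponents and Hardy potentials}, J. Differential Equations {\bf 190} (2003), 524--538.

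\bibitem{struwe} M. Struwe, {\it A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. {\bf 187} (1984), 511--517.

\end{thebibliography}

\end{document}
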